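\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Exact Helicity and Subprocess Sums for $W+n$-Jet Production at One Loop\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the leading-color virtual QCD correction to $W+n$-jet production, summed exactly over helicities and partonic subprocesses, can be evaluated in $\exp[O(\sqrt n\log n)]$ operations per phase-space point. The exact methods now in use have a cost exponential in $n$. The leading-color approximation can also be lifted systematically: keeping all terms through relative order $1/N_c^k$ costs $\exp[O(\sqrt{(k+1)n}\,\log n)]$ operations. For fixed helicities and a bounded number of quark pairs, every fixed order in $1/N_c$ has polynomial cost. The results are proved asymptotic bounds; we do not compute cross sections.
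\end{abstract}

\maketitle

Events with a $W$ boson and many jets imitate top-quark production and a wide range of new-physics signatures at the Large Hadron Collider. Their rates involve a high power of the strong coupling, so quantitative predictions begin at next-to-leading order (NLO) in QCD. Two obstacles limit such predictions. The cost of the virtual correction rises steeply with the number $n$ of jets, and at the highest multiplicities its color sum has had to be truncated at the leading term.

In this Letter we lower the growth of this cost from exponential to subexponential, and show that it stays subexponential beyond leading color. We include every helicity configuration and every subprocess, with any number of quark pairs, and nothing is sampled. When the helicities are fixed and the number of quark pairs is bounded, we obtain each order of the color expansion in polynomial time. These are theorems about the calculation, valid for all $n$. We have not implemented the algorithms, and they do not by themselves improve any published numerical prediction.

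Berger {\it et al.}~\cite{W4} computed $W+4$-jet production at NLO with a leading-color virtual term. The omitted color terms were evaluated in ref.~\cite{ItaOzeren}, and the leading-color calculation has since been carried to five jets~\cite{W5}. A single color-ordered helicity amplitude has polynomial cost at tree level~\cite{BG} and at one loop~\cite{GZ}, while color-dressed one-loop recursion has exponential cost~\cite{GKW}. Frederix and Vitos~\cite{FV} showed that polynomially many ordered amplitudes suffice for tree processes with up to two quark pairs at next-to-leading color. Recent work on the cost of event generation and of exact color sums also concerns trees~\cite{Recent}. Every exact method known to us runs through the helicity configurations, of which there are exponentially many. Sampling them avoids this, at the price of added variance.

We avoid the enumeration by never forming a helicity amplitude. At each order in $1/N_c$, the amplitude and its conjugate together make a graph on a surface of bounded genus~\cite{tHooft}. Such a graph can be taken apart along short cuts~\cite{Separators}, which allows a single tensor network to be contracted quickly~\cite{MarkovShi}. The difficulty is that we must sum exponentially many graphs, each with its own cuts, and count each exactly once. Marx and Miltzow~\cite{MM} solved the analogous problem for straight-line triangulations of points in the plane, building on ref.~\cite{ABCR}. We borrow their ideas of choosing a thin layer canonically, tracking layer sizes, and following least-labeled paths. Their theorem does not cover glued polygons or higher genus, so we prove the version we need.

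We consider two incoming partons of given species, a leptonically decaying $W$, and $n\ge2$ outgoing partons with momenta $p_1,\dots,p_n$. The gauge group is $SU(N_c)$, and there are $n_f$ massless flavors, of which five can couple to the $W$ or enter from the beams. Let $\cM^{(L)}$ be the unrenormalized $L$-loop amplitude with the couplings removed, and define
\begin{equation}
\cS_L=\sum_{\rm species}\ \sum_{\rm helicities}\ \sum_{\rm colors}\cM^{(0)*}\cM^{(L)},\qquad L=0,1.
\label{S}
\end{equation}
The first sum assigns a gluon, quark or antiquark to each $p_i$ in all possible ways. For a flavor-blind observable, the Born and virtual contributions are the phase-space integrals of $\cS_0/n!$ and $2\,{\rm Re}\,\cS_1/n!$.

We give the monomial $N_c^an_f^b$ the degree $a+b$. As shown below, the degree in $\cS_L$ is at most $n+1+L$. A superscript $[k]$ will denote the terms of degree at least $n+1+L-k$. Thus $k=0$ is the planar limit at fixed $n_f/N_c$, the counterpart of the approximation in ref.~\cite{W4}. The choice $k=2$ includes the $1/N_c^2$ corrections, and large enough $k$ gives full color.

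We first write $\cS_L$ as a sum over ribbon graphs. We work in Feynman gauge and replace the four-gluon vertex by the exchange of an auxiliary adjoint field with a constant propagator~\cite{DHM}, so that all vertices are cubic. In color-flow form~\cite{MPSW}, the adjoint fields are those of $U(N_c)$, and there is an additional singlet gluon. The singlet couples only to quarks, and each singlet line, internal or external, carries a factor $-1/N_c$. A vertex of three adjoint fields is a sum of two terms, one for each cyclic order of its legs. At quark vertices we fix the cyclic order: gluons and singlets leave to the left of the fermion arrow, and the $W$ to the right.

Joining each leg of $\cM^{(L)}$ to the same leg of $\cM^{(0)*}$ turns every term of eq.~(\ref{S}) into a cubic ribbon graph with $2(n+1+L)$ vertices. If its genus is $g$, Euler's formula gives
\begin{equation}
f=n+3+L-2g
\label{faces}
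\end{equation}
faces. Suppose first that there are no singlets. Each color loop is then a face, and gives a factor $N_c$. The right side of a closed quark line that does not meet the $W$ is also a face, and gives at most one power of $n_f$. Flavor conservation puts both ends of the $W$ line on the same closed quark line. The $W$ therefore divides the right side of that line into two faces, which give no factor. Turning a gluon into a singlet changes the number of color loops by $\pm1$ and supplies $1/N_c$, so it cannot raise the degree. Hence
\begin{equation}
a+b\le n+1+L-2g,
\label{degree}
\end{equation}
and only graphs with $g\le k/2$ contribute to $\cS_L^{[k]}$.

Reading the legs of the conjugate tree cyclically from the $W$ orders the outgoing partons. We define $\cO_L$ as the sum of the graphs in which this order is $1,2,\dots,n$, with the incoming partons in any positions. We choose the polarization vectors of all outgoing gluons by the same rule. Relabeling then maps the graphs of any other order onto these, with the same weights, so
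\begin{equation}
\cS_L^{[k]}(p_1,\dots,p_n)=\sum_{\pi\in S_n}\cO_L^{[k]}(p_{\pi(1)},\dots,p_{\pi(n)}).
\label{Bose}
\end{equation}
Because the measure and the observable are symmetric, $\cO_L^{[k]}$ replaces $\cS_L^{[k]}/n!$ under the phase-space integral. This use of Bose symmetry is standard~\cite{FV}. Beyond leading color $\cO_L^{[k]}$ may depend on the gauge, but the sum in eq.~(\ref{Bose}) does not.

We next pass to the dual picture, in which a tree with cyclically ordered legs is a triangulation of a polygon whose sides are the legs. In a loop diagram, we single out the loop vertex whose attached tree contains the $W$, and cut one of the two adjacent loop propagators. This leaves a tree with two more legs, $\alpha$ and $\omega$, of momenta $\pm\ell$, where $\alpha$ is the end next to the chosen vertex. Each diagram arises once for each inequivalent direction around its loop, so an overall factor $1/2$ reproduces the symmetry factors. The trees that arise are those in which, seen from the triangle at $\alpha$, the $W$ and $\omega$ lie on different branches. This is a condition on that triangle alone.

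We now have a polygon $P$ for the amplitude and a polygon $\bar P$ for its conjugate, with $m=2n+6+2L$ sides in all. They are glued leg to leg, and $\alpha$ is glued to $\omega$. From here on, a {\it vertex} is a class of corners identified by the gluing; there is one for each face of the ribbon graph. An {\it edge} is a chord or a glued pair of sides. The momentum of an edge is fixed by the legs that it cuts off, whatever the rest of the triangulation.

Few gluings have low genus. There are $(n+1)(n+2)$ orders for $\bar P$. By eq.~(\ref{faces}), $m=2f+4g$, so the sizes of the corner classes, each reduced by two, add up to $4g$. Only a corner between $\alpha$ and $\omega$ can form a class by itself. Hence at most $3(4g+1)$ corners lie in classes of size three or more. If a corner of $P$ between two external legs lies in a class of size two, those legs are also consecutive in $\bar P$, in the mirrored order. The order of $P$ is thus obtained by cutting the mirrored order of $\bar P$ into $O(g+1)$ blocks, permuting the blocks, and inserting $\alpha$ and $\omega$. We can therefore list all gluings of genus $g$ in $m^{O(g+1)}$ steps.

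For a fixed gluing, we call a weight {\it local} if it is a product over triangles of factors that depend only on the corners of the triangle and on discrete states carried by its three edges. A factor belonging to an edge is assigned to the triangle on a designated side of it. The Feynman rules are local if the state of an edge lists its species and the Lorentz or Dirac indices at its two ends. An external edge also carries a helicity and supplies the wave functions, or the lepton current and $W$ propagator. Chords with zero momentum, or with the momentum of a single parton, get weight zero. This removes the tadpoles and external self-energies, which vanish in dimensional regularization.

We regulate the loop in the 't~Hooft--Veltman or four-dimensional-helicity scheme, in the formulation of ref.~\cite{AS}. External states are four-dimensional, spins in the loop are $D_s$-dimensional, and each open quark line is averaged over its extra-dimensional spinor index. We need only $D_s=6$ and $8$. The average is made local by carrying the external value of that index as a constant label along the line. We carry the helicity of the line in the same way. Since the $W$ sits on an open massless line, its coupling is a vector coupling times a selection of that helicity. A quark edge has one of the five flavors or the label ``other.''

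The remaining factors belong to closed lines of the joined graph. A color loop gives $N_c$. A quark or ghost line gives $-1$, and a quark line labeled ``other'' gives $n_f-5$ as well. A quark loop inside $\cM^{(1)}$ is normalized by $2^{2-D_s/2}$. Together with a factor $-1$ for each external antiquark, in the all-outgoing convention, these signs account for the interference of identical quarks.

To make these factors local, we order all possible line segments, with those on external edges first. We label each segment by the first segment $s$ of its line, and by a counter giving the number of steps from $s$. We require that consecutive segments name the same $s$, and that $s$ come no later than the segment it labels. We also require that the counter be zero on $s$, and elsewhere exceed the preceding counter by one. Each condition involves a single triangle. They have exactly one solution on every closed line, because following the counter backward must lead to $s$. We attach the factor of the line to $s$, whose position also shows whether the line lies inside $\cM^{(1)}$. Altogether the weights are local, with $m^{O(1)}$ states per edge and values that are polynomials in $N_c^{\pm1}$ and $n_f$.

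The central step is the following summation lemma.

\medskip\noindent{\bf Lemma.} {\it Let two polygons with $m$ sides in all be glued into a closed, connected, oriented surface of genus $g$. Let each edge have at most $q$ states, and let the weights be local, with values in a commutative ring. The sum $Z$ of the weights, over all triangulations of both polygons and all edge states, can be computed in $(mq)^{O(\sqrt{(g+1)m})}$ ring operations.}
\medskip

{\it Proof.} We fix an order on the vertices and on the fewer than $m^2$ possible edges, and call the first vertex the root. Every triangulation has $m-4$ triangles and $E=3(m-4)/2$ edges. Loops and parallel edges are allowed.

We first make distances part of the states. The {\it level} $d(v)$ of a vertex is its distance from the root in the triangulation. For $v$ other than the root, the {\it parent edge} $e(v)$ is the first edge joining $v$ to a vertex of level $d(v)-1$. We append to the state of each edge claimed values of $d$ and $e$ for its two ends, with $0\le d\le m$ and $e(v)$ a possible edge at $v$. We set the weight of a triangle to zero unless:
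\begin{enumerate}
\item the two sides meeting at each corner make the same claim there;
\item the levels of its corners differ by at most one, and the level is zero at the root and only there;
\item for each corner at a vertex $v$ other than the root, no side of the triangle crosses $e(v)$;
\item at each such corner, a side equal to $e(v)$ leads to level $d(v)-1$, and no side earlier than $e(v)$ does so.
\end{enumerate}
The triangles around a vertex form a cycle, so condition 1 makes $d$ and $e$ functions of the vertex. Condition 3 forces $e(v)$ to be present, since an absent chord crosses the far side of one of the triangles at its starting corner. Condition 2 bounds $d(v)$ above by the true distance. Condition 4 bounds it below by the true distance, and then fixes $e(v)$. Exactly one set of claims survives for each triangulation, so $Z$ is unchanged.

We next choose a small set of edges canonically. Put
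\begin{equation}
h=\bigl\lceil\sqrt{E/(2g+1)}\,\bigr\rceil .
\end{equation}
Call an edge {\it flat} if its ends have the same level, and for $0\le i<h$ let $c_i$ count the flat edges whose level is $i$ modulo $h$. Since $\sum_ic_i\le E$, there is a least $j$ with $c_j\le E/h$. We call the edges counted by this $c_j$ {\it walls}, and denote their set by $X$. Then $Z=\sum_{j,X}Z_{j,X}$, where $X$ runs over sets of at most $E/h$ noncrossing edges.

To isolate $Z_{j,X}$ we add two local conditions. No side of a triangle may cross an edge of $X$, which forces all of $X$ to be present. A side must belong to $X$ exactly when it is flat with level $j$ modulo $h$. To make $j$ the least choice, we give each flat edge counted by $c_i$, for $i<j$, a formal factor $y_i$. At the end we keep the monomials in which the exponents of $y_0,\dots,y_{j-1}$ all exceed $E/h$, and set these variables to one. The polynomials involved have at most $(E+1)^h$ coefficients.

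Now fix $j$ and $X$, and consider a triangulation that satisfies all these conditions. The connected components of the graph formed by all the vertices and the walls will be called {\it clusters}. Each cluster lies in a single level. For every cluster except that of the root, we call the parent edge of its first vertex a {\it stem}. When the clusters are contracted to points, the stems form a spanning tree, and each step toward the root lowers the level by one. An edge that is neither a wall nor a stem is {\it open}. Given $X$, the type of an edge can be read from its state. Let $H$ be the graph whose nodes are the triangles and whose links are the open edges. For a set $R$ of triangles, $\partial R$ denotes the edges that have $R$ on exactly one side. We need two facts.

First, $H$ has at most $2g$ independent cycles. The walls and stems connect all $f$ vertices, so they contain a spanning tree of the triangulation. A tree does not separate the surface, so the other $E-f+1$ edges link the $m-4$ triangles into a connected graph. By Euler's formula this graph has $2g$ independent cycles, and $H$ is a subgraph of it.

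Second, if $R$ is connected in $H$ and $\partial R$ contains $x$ open edges, then $\partial R$ contains at most $2hx$ stems. Every vertex has even degree in $\partial R$. This remains true when the clusters are contracted and the walls are discarded. The stems in $\partial R$ are therefore the sum, modulo two, of the tree paths from the $2x$ ends of the open edges to the root. Indeed, the difference of these two sets lies in a tree and has even degree everywhere, so it is empty. Define the height of a triangle as its lowest level. Adjacent triangles of unequal heights have heights $i-1$ and $i$, and share a flat edge of level $i$. That edge is a wall if $i\equiv j$ modulo $h$. The heights in $R$ thus take at most $h$ values. A stem on a triangle of height $i$ joins levels $i$ and $i+1$, and each path to the root has at most one such stem. Each of the $2x$ paths therefore contributes at most $h$ stems to $\partial R$.

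For $x=0$, the second fact says that a component of $H$ is bounded only by walls. The components of $H$ are thus exactly the pieces into which $X$ cuts the surface. These pieces are known before any triangulation is chosen.

We take each piece $C$ apart by a fixed rule. Given an $H$-connected region $R\subseteq C$, its {\it entrance} is the first open edge of $\partial R$. If there is none, we use the first side of the polygonal cells that make up $R$; this side is present in every triangulation of $R$. We remove the triangle $\Delta$ of $R$ at the entrance. The rest falls into at most three $H$-components $R_i$, to which we apply the same rule.

For every region $R$ reached in this way, $C\setminus R$ is empty or connected in $H$. This follows by induction: $\Delta$ is linked to each $R_i$, and it is linked through the entrance to $C\setminus R$ whenever that set is nonempty. The $x$ open edges of $\partial R$ then join two connected subgraphs of $H$, and create $x-1$ independent cycles. The first fact gives $x\le2g+1$, and the second gives
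\begin{equation}
|\partial R|\le w\equiv \frac Eh+(2g+1)(2h+1)\le6\sqrt{(2g+1)E},
\label{width}
\end{equation}
where we used $2g+1\le E$.

We can now sum over triangulations. Regard a region as a subset of the two polygons, with its interior triangulation unspecified. It is determined by its boundary edges, up to taking the complement. For every region with $|\partial R|\le w$ and every assignment $\lambda$ of states to $\partial R$, we define, in order of increasing number of triangles,
\begin{equation}
F(R,\lambda)=\sum_\Delta\ \sum_{\{R_i\}}\ \sum_{\rm states}{\rm wt}(\Delta)\prod_iF(R_i,\lambda_i).
\label{rec}
\end{equation}
Here $\Delta$ runs over the triangles of $R$ at the entrance. The second sum is over unordered divisions of $R\setminus\Delta$ into at most three regions, each with $|\partial R_i|\le w$; the product is empty if $R=\Delta$. The last sum is over the states, not already fixed by $\lambda$, on the sides of $\Delta$ and on the $\partial R_i$. It is restricted so that each $R_i$ shares an open edge with $\Delta$, and no two of the $R_i$ share an open edge.

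By induction, $F(R,\lambda)$ is the total weight of those labeled triangulations of $R$ that are connected in $H$ and whose removal process never exceeds $w$ boundary edges. Each occurs once, because it determines both $\Delta$ and the components $R_i$. By eq.~(\ref{width}), the restriction loses no term of $Z_{j,X}$. We therefore obtain $Z_{j,X}$ by multiplying $F$ over the pieces, summing over the states of the walls between them, and selecting monomials in the $y_i$.

There are $(mq)^{O(w)}$ pairs $(R,\lambda)$, and eq.~(\ref{rec}) has $(mq)^{O(w)}$ terms for each. The sum over $j$ and $X$, and the arithmetic in the $y_i$, cost a further factor $m^{O(w)}$. This proves the lemma. \hfill$\square$

\medskip
It remains to integrate over the loop momentum. For $L=1$ and a fixed gluing, the lemma gives the summed integrand at any chosen $\ell$. The integrand depends on five variables: the four-dimensional components of $\ell$, and the square of its extra-dimensional part. It is linear in $D_s$, because a single loop contains at most one closed chain of metric tensors. The values $D_s=6$ and $8$ therefore determine it~\cite{GKM,AS}. There are $O(m^2)$ possible loop denominators, one for the cut edge and one for each chord separating $\alpha$ from $\omega$. Multiplied by all of them, the integrand becomes a polynomial of degree $O(m^2)$ in five variables. We find this polynomial by interpolation from $m^{O(1)}$ evaluations.

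In each diagram, the degree of the numerator in $\ell$ is at most the number of denominators. At generic external momenta, where the Gram and Cayley determinants of the reduction do not vanish, such an integrand is a linear combination of two kinds of terms~\cite{OPP,GKM}. These are scalar pentagons, and monomials of degree at most $t$ over $t\le4$ denominators, with all denominators taken from that diagram. Only $m^{O(1)}$ such terms exist for a given gluing, and the summed integrand lies in their span. We express it in terms of them by solving a linear system of polynomial size. Any solution will do, since integration is linear. Each term then reduces, at bounded cost and through order $\epsilon^0$, to scalar boxes, triangles, bubbles and a rational part~\cite{Reduction}. By evaluating $\cO_1^{[k]}$ we mean producing this decomposition.

We can now state the main result. Here and below, the constants in the exponents are independent of $n$, $k$ and $r$.

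\medskip\noindent{\bf Theorem 1.} {\it For $L=0,1$ and every $k\ge0$, the function $\cO_L^{[k]}$, which includes all helicities and subprocesses, can be evaluated exactly at a generic phase-space point in}
\begin{equation}
\exp\Bigl[O\bigl(\sqrt{(k+1)\,n}\,\log n\bigr)\Bigr]
\label{main}
\end{equation}
{\it arithmetic operations.}
\medskip

{\it Proof.} By eq.~(\ref{degree}) we need only the gluings with $g\le k/2$. There are $m^{O(g+1)}$ of genus $g$, and $g+1\le m$, so listing them costs no more than the bound in the lemma. We apply the lemma to each, with $q=m^{O(1)}$. Arithmetic on polynomials in $N_c^{\pm1}$ and $n_f$, interpolation in $\ell$ and integral reduction add only polynomial factors. Finally we discard the terms of degree below $n+1+L-k$. \hfill$\square$

\medskip
The cost in eq.~(\ref{main}) is $2^{o(n)}$ at every fixed order in $1/N_c$, and remains so if $k$ grows as any power of $n$ below the first. If the helicities are sampled, the subleading-color terms are cheaper still.

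\medskip\noindent{\bf Theorem 2.} {\it The part of $\cO_L^{[k]}$ with prescribed helicities and at most $r\ge1$ quark pairs, counting incoming quarks by crossing, can be evaluated exactly at a generic point in $n^{O(k+r)}$ operations.}
\medskip

{\it Proof.} Let $U$ be the set of singlet edges of a joined graph, and suppose that deleting them leaves $c$ components. Each component contains a closed quark line, and there are at most $r+1$ such lines, so $c\le r+1$. By Euler's formula, the remainder has at most $n+1+L+2c-|U|$ faces. Two of these border the $W$, and the singlets supply $N_c^{-|U|}$. The degree is thus at most $n+1+L+2(c-1-|U|)$, and only graphs with $|U|\le r+k/2$ contribute.

We may therefore enumerate the gluing, the species on the glued sides, and the set $U$, in $n^{O(k+r)}$ ways. These data fix all factors associated with closed lines. Every vertex of the surface is an end of a glued side, whose species shows whether that vertex is a color face or the right side of a quark line. This fixes the closed quark lines and their flavors. The effect of the singlets on the color faces depends only on the cyclic order of their ends around each vertex, and this is fixed by $U$.

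With the helicities prescribed, what remains is the product of a sum over triangulations of $P$ and a sum over triangulations of $\bar P$. In each, the chords in $U$ are required to be present and to be the only singlet chords. Each sum is a Berends--Giele recursion~\cite{BG} over intervals of sides, with $O(m^3)$ cost. The loop integration is done as before. \hfill$\square$

\begin{table}[t]
\begin{tabular}{||l|c|c||}
\hline
helicities & color accuracy & operations\\
\hline
summed & leading & $\exp[O(\sqrt n\log n)]$\\
\hline
summed & through $1/N_c^k$ & $\exp[O(\sqrt{(k+1)n}\log n)]$\\
\hline
fixed & through $1/N_c^k$ & $n^{O(k+r)}$\\
\hline
\end{tabular}
\caption{The cost per phase-space point of the virtual correction to $W+n$-jet production. The first two rows include all subprocesses, and the last those with at most $r$ quark pairs.}
\label{CostTable}
\end{table}

\medskip
Table~\ref{CostTable} collects these bounds. To our knowledge, no subexponential bound was known for the exact helicity sum, even at tree level and leading color. The last row extends the polynomial scaling of ref.~\cite{FV} to one loop and to every fixed order in $1/N_c$.

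The square root cannot be improved by a method that uses only planarity and locality, if the exponential-time hypothesis holds. That hypothesis implies that satisfiability of formulas with $s$ variables and $t$ clauses of three literals cannot be decided in time $2^{o(s+t)}$~\cite{IPZ}. We use a standard grid encoding. Given such a formula, form a grid with a row for each clause and a column for each variable. Each site holds two bits: the value of its variable, and a flag recording whether the variables up to that column satisfy its clause. Values must agree vertically, flags are updated horizontally, and the last flag in each row must be true.

Number the sites along a path that snakes through the rows, and take them as the corners of two polygons glued into a sphere. Horizontal links are sides. The vertical links between two consecutive rows are nested, and we place successive families of them in the two polygons alternately, so that none cross. Complete the links to one pair of triangulations, and give all other triangles weight zero. Let each edge carry the bits at its two ends, and let the triangles enforce agreement at corners and the constraints on their sides. Then $Z$ counts the satisfying assignments, with $g=0$, $q=16$ and $\sqrt m=\sqrt{2st}\le s+t$. The hypothesis therefore excludes time $2^{o(\sqrt m)}$ for the sum in the lemma, whose exponent is optimal on the sphere up to the logarithm. This argument does not exclude a faster method that exploits the particular vertices of QCD.

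Our results show that neither the helicity sum, nor the sum over subprocesses, nor any fixed number of color corrections forces an exponential cost on the virtual term. Their practical reach is a separate matter. We have not optimized the constants in eq.~(\ref{main}), and we expect direct enumeration to be much faster at the multiplicities of refs.~\cite{W4,W5}. The bounds count exact arithmetic operations at one point, and say nothing about numerical stability or the number of points needed. Theorem~1 with $L=0$ and $n+1$ partons also gives the real-emission matrix element, but we have not constructed subtraction terms matched to its ordered form.

Theorem~2 is the natural starting point for an implementation, since it uses only ordinary off-shell recursion and integrand reduction. It offers a way to check the leading-color approximation at five and more jets without evaluating the full color sum. Because the lemma makes no reference to the $W$, we expect the same approach to apply to $Z+n$-jet and pure-jet production, and to integrands beyond one loop.

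\begin{thebibliography}{99}

\bibitem{W4}
C.~F.~Berger {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 106}, 092001 (2011) [arXiv:1009.2338].

\bibitem{ItaOzeren}
H.~Ita and K.~Ozeren, JHEP {\bf 02}, 118 (2012) [arXiv:1111.4193].

\bibitem{W5}
Z.~Bern {\it et al.}, Phys.\ Rev.\ D {\bf 88}, 014025 (2013) [arXiv:1304.1253];
F.~R.~Anger, F.~Febres Cordero, S.~H\"oche and D.~Ma\^{\i}tre, Phys.\ Rev.\ D {\bf 97}, 096010 (2018) [arXiv:1712.08621].

\bibitem{BG}
F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B {\bf 306}, 759 (1988).

\bibitem{GZ}
W.~T.~Giele and G.~Zanderighi, JHEP {\bf 06}, 038 (2008) [arXiv:0805.2152].

\bibitem{GKW}
W.~Giele, Z.~Kunszt and J.~Winter, Nucl.\ Phys.\ B {\bf 840}, 214 (2010) [arXiv:0911.1962].

\bibitem{FV}
R.~Frederix and T.~Vitos, JHEP {\bf 12}, 157 (2021) [arXiv:2109.10377].

\bibitem{Recent}
R.~Frederix and T.~Vitos, arXiv:2601.19483;
R.~Frederix, V.~Hirschi and M.~Sj\"odahl, arXiv:2609.39574;
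Y.~Zhang, arXiv:2612.05160.

\bibitem{tHooft}
G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 72}, 461 (1974);
G.~Veneziano, Nucl.\ Phys.\ B {\bf 117}, 519 (1976).

\bibitem{Separators}
R.~J.~Lipton and R.~E.~Tarjan, SIAM J.\ Appl.\ Math.\ {\bf 36}, 177 (1979);
B.~S.~Baker, J.\ ACM {\bf 41}, 153 (1994);
D.~Eppstein, Algorithmica {\bf 27}, 275 (2000).
Cutting at every $h$th level, and using the graph dual to the complement of a spanning tree, come from this line of work.

\bibitem{MarkovShi}
I.~L.~Markov and Y.~Shi, SIAM J.\ Comput.\ {\bf 38}, 963 (2008).

\bibitem{MM}
D.~Marx and T.~Miltzow, arXiv:1603.07340.

\bibitem{ABCR}
V.~Alvarez, K.~Bringmann, R.~Curticapean and S.~Ray, arXiv:1312.4628.

\bibitem{DHM}
C.~Duhr, S.~H\"oche and F.~Maltoni, JHEP {\bf 08}, 062 (2006) [hep-ph/0607057].

\bibitem{MPSW}
F.~Maltoni, K.~Paul, T.~Stelzer and S.~Willenbrock, Phys.\ Rev.\ D {\bf 67}, 014026 (2003) [hep-ph/0209271].

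\bibitem{AS}
F.~R.~Anger and V.~Sotnikov, arXiv:1803.11127.

\bibitem{GKM}
W.~T.~Giele, Z.~Kunszt and K.~Melnikov, JHEP {\bf 04}, 049 (2008) [arXiv:0801.2237].

\bibitem{OPP}
G.~Ossola, C.~G.~Papadopoulos and R.~Pittau, Nucl.\ Phys.\ B {\bf 763}, 147 (2007) [hep-ph/0609007].

\bibitem{Reduction}
G.~Passarino and M.~Veltman, Nucl.\ Phys.\ B {\bf 160}, 151 (1979);
Z.~Bern, L.~Dixon and D.~A.~Kosower, Phys.\ Lett.\ B {\bf 302}, 299 (1993) [hep-ph/9212308].

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi and F.~Zane, J.\ Comput.\ Syst.\ Sci.\ {\bf 63}, 512 (2001).

\end{thebibliography}

\end{document}
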